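\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{On Ricci flow invariant cones and the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gururaja, Maity and Seshadri proved a dichotomy, between connected sums and convergence of the Ricci flow, for the curvature cones given by Wilking's criterion. We remove the Lie algebraic hypothesis. For $n\ge4$ we prove:

(i) Let $C$ be any convex Ricci flow invariant cone contained in the cone of nonnegative isotropic curvature. Either positive $C$-curvature is preserved by connected sums, or the normalized Ricci flow of every compact manifold with positive $C$-curvature converges to a metric of constant curvature. The same holds for every invariant cone containing the curvature operator of $S^2\times\R^{n-2}$, and for every invariant cone in dimension four.

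(ii) The normalized Ricci flow of a compact manifold with positive isotropic curvature converges to a metric of constant curvature if and only if the Ricci curvature of the unnormalized flow has a positive lower bound near the singular time.
\end{abstract}
\maketitle

\section{Introduction}

Wilking \cite{wil} attached to each $Ad_{SO(n,\C)}$ invariant set $S\subset{\bf so}(n,\C)$ a cone $C(S)$ of curvature operators which is preserved by the Ricci flow. Gururaja, Maity and Seshadri \cite{gms} found that these conditions are of two kinds. Those of the first kind survive connected sums, and those of the second kind force the flow to converge. In the second case they use the adjoint action to show that $M\times\R$ has nonnegative isotropic curvature, and then apply Brendle's convergence theorem \cite{bre1}. Many invariant cones, such as those of Huisken \cite{hui} and the pinching families of B\"ohm and Wilking \cite{bw}, do not come from a set $S$. We show that the dichotomy does not depend on such a description.

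Throughout, $n\ge4$ and manifolds are connected. We write $s$, $\Ric$ and $W$ for the scalar, Ricci and Weyl curvatures of an algebraic curvature operator $R$ on $\R^n$. The identity $I$ is the curvature operator of the unit sphere. For a unit vector $v$, let $Z_v$ be the curvature operator of the unit cylinder $S^{n-1}\times\R$ with axis $v$. We write $Z$ when the axis does not matter.

An {\it invariant cone} is a closed convex $O(n)$-invariant cone $C$ of algebraic curvature operators which has $I$ in its interior and is preserved by the ODE
$$\frac{dR}{dt}=Q(R):=R^2+R^\#.$$
A manifold has {\bf nonnegative $C$-curvature} if its curvature operator lies in $C$ at every point, and {\bf positive $C$-curvature} if it lies in $\inte C$. An example is the cone $C_{IC}$ of nonnegative isotropic curvature \cite{bs}. It consists of those $R$ with $\langle R(\zeta),\zeta\rangle\ge0$ for all $\zeta=(e_1+ie_2)\wedge(e_3+ie_4)$, where $e_1,\dots,e_4$ are orthonormal and the inner product is Hermitian.

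\begin{thm}\label{mai1}
Let $C$ be an invariant cone which satisfies at least one of the following conditions:

(a) $C\subset C_{IC}$;

(b) $C$ contains the curvature operator of $S^2\times\R^{n-2}$;

(c) $n=4$.
\vspace{2mm}

(i) If $Z\in\inte C$, then the connected sum of two compact manifolds with positive $C$-curvature admits a metric with positive $C$-curvature.
\vspace{2mm}

(ii) If $Z\notin\inte C$, then the normalized Ricci flow of every compact manifold with positive $C$-curvature converges to a metric of constant positive sectional curvature. The same holds for every compact manifold with nonnegative $C$-curvature and restricted holonomy group $SO(n)$.
\end{thm}

The two conclusions exclude each other. In case (i) the product $S^{n-1}\times S^1$ has positive $C$-curvature. In case (ii) the manifold $\R P^n$ has positive $C$-curvature, while $\R P^n\#\R P^n$, whose fundamental group is infinite, admits no such metric.

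Part (i) is a special case of Hoelzel's surgery theorem \cite{hoe} and needs none of (a)--(c). The new statement is (ii). As we shall see, it says that any invariant cone as above which implies nonnegative Ricci curvature gives a differentiable sphere theorem. Condition (b) holds for every cone containing the nonnegative curvature operators. It therefore holds for every $C(S)$, where we take $S$ to be $O(n,\C)$-invariant so that no orientation is involved. It also holds for the cones studied by Richard \cite{ric}, which lie between nonnegative curvature operator and nonnegative Ricci curvature.

The closest earlier convergence results are the following. The method of \cite{bw} applies to invariant cones lying between nonnegative curvature operator and nonnegative {\it sectional} curvature (see \cite[Chapter 7]{book}). Brendle's theorem \cite{bre1} applies to subcones of the PIC1 cone, the cone of those $R$ for which the product with $\R$ has nonnegative isotropic curvature. A cone as in (ii) need not lie in the PIC1 cone; an example is given at the end of the paper.

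We deduce (ii) from a criterion which involves no cone.

\begin{thm}\label{mai2}
Let $g(t)$, $t\in[0,T)$, be a maximal solution of the Ricci flow on a compact $n$-manifold with positive isotropic curvature. The normalized flow converges to a metric of constant positive sectional curvature if and only if there are $c>0$ and $t_0<T$ such that
$$\Ric_{g(t)}\ge c\,g(t)\qquad\text{for all } t\in[t_0,T).$$
\end{thm}

One cannot allow $c=0$, as $S^{n-1}\times S^1$ shows. The hypothesis is not scale invariant and disappears in a blow-up limit, so it does not directly exclude a cylindrical limit. Theorem \ref{mai2} should be compared with \cite[Corollary 1.3]{gms}, where convergence is characterized by positive isotropic curvature of $M\times\R$.

Theorem \ref{mai1} has the following consequences. The first extends the list of alternatives in \cite[Theorem 1.2(ii)]{gms} to our cones.

\begin{cor}\label{rig}
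Let $C$ be as in Theorem \ref{mai1}(ii), and let $(M,g)$ be compact and locally irreducible with nonnegative $C$-curvature. Then one of the following holds:

(1) The normalized Ricci flow converges to a metric of constant positive sectional curvature.

(2) The universal cover of $M$ is K\"ahler and biholomorphic to $\C P^{n/2}$.

(3) $(M,g)$ is locally symmetric.
\end{cor}

\begin{cor}\label{top}
Let $C\subset C_{IC}$ be an invariant cone and $M$ a compact $n$-manifold.

(1) If $Z\notin\inte C$, then $M$ admits positive $C$-curvature if and only if it is diffeomorphic to a spherical space form.

(2) Suppose that $Z\in\inte C$ and that $M$ contains no nontrivial incompressible $(n-1)$-dimensional space form. Then $M$ admits positive $C$-curvature if and only if it is diffeomorphic to a connected sum of quotients of $S^n$ and $S^{n-1}\times\R$ by standard isometries.
\end{cor}

Part (2) is immediate from \cite{hoe} and the classification of Brendle and Tsiamis \cite{bt}. Its topological assumption is unnecessary for $n=4$ by \cite{ctz}; for its removal in high dimensions see \cite{hua}.
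\vspace{2mm}

{\bf Note:} The proof of Theorem \ref{mai2} uses the known description of singularities under positive isotropic curvature, stated as Theorem \ref{models} below. For $5\le n\le11$ this description rests on the recent preprints \cite{che,cho,bt}. We have not been able to remove the assumption that one of (a)--(c) holds. For an arbitrary invariant cone with $Z\notin\inte C$, applying the theorem to $C\cap C_{IC}$ gives convergence for those metrics of positive $C$-curvature which also have positive isotropic curvature.

\section{Cones which do not contain the cylinder in their interior}

In this section we collect the facts about cones needed for Theorem \ref{mai1}.

Our convention is that $R_{ijij}$ is a sectional curvature. Then
\begin{equation}\label{Q}
Q(R)_{ijkl}=\tfrac12\sum_{p,q}R_{ijpq}R_{klpq}+\sum_{p,q}\bigl(R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\bigr),
\end{equation}
and after Uhlenbeck's trick the curvature of a Ricci flow satisfies $(\partial_t-\Delta)R=2Q(R)$. Let $Q(\cdot,\cdot)$ be the symmetric bilinear map associated with $Q$. Let $\odot$ be the Kulkarni--Nomizu product, so that $g\odot g=2I$. We use the identities (see \cite{bw})
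\begin{equation}\label{QI}
2Q(R,I)=\Ric(R)\odot g,\qquad s(Q(R))=|\Ric(R)|^2 .
\end{equation}

Let $C^*$ be the set of linear functionals which are nonnegative on $C$. Every nonzero $\ell\in C^*$ has $\ell(I)>0$. Invariance under the ODE means that $\ell(Q(R))\ge0$ whenever $R\in C$, $\ell\in C^*$ and $\ell(R)=0$.

\begin{lem}\label{ricci}
If $C$ is an invariant cone and $Z\notin\inte C$, then $\Ric\ge0$ on $C$.
\end{lem}

\noindent{\bf Proof:} Fix $v$ and choose a nonzero $\ell\in C^*$ with $\ell(Z_v)\le0$. The average of $\ell$ over $O(n)$ is a positive multiple of $s$, so $s\ge0$ on $C$. The curvature operators fixed by the stabilizer of the line $\R v$ are spanned by $I$ and $Z_v$. Hence the average of $\ell$ over this stabilizer has the form $\alpha s+\beta\Ric(v,v)$. Evaluating at $Z_v$ gives $\alpha\le0$, and evaluating at $I$ then gives $\beta>0$. So $\beta\Ric(v,v)\ge-\alpha s\ge0$ on $C$. \hfill$\square$

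\begin{lem}\label{shift}
If $C$ is an invariant cone and $\kappa\ge0$, then $C+\kappa I$ is preserved by the ODE.
\end{lem}

\noindent{\bf Proof:} Let $E_\alpha$ run over the standard basis $e_i\wedge e_j$, $i<j$, of ${\bf so}(n)$, acting on curvature operators. On the scalar, traceless Ricci and Weyl summands, the Casimir operator $\sum E_\alpha^2$ has eigenvalues $0$, $-2n$ and $-4(n-1)$. The map $R\mapsto\Ric(R)\odot g$ has eigenvalues $2(n-1)$, $n-2$ and $0$. Therefore
$$\sum_\alpha E_\alpha^2R=2\Ric(R)\odot g-4(n-1)R.$$
Let $R\in C$ and $\ell\in C^*$ with $\ell(R)=0$. The function $\theta\mapsto\ell(e^{\theta E_\alpha}R)$ has a minimum at $0$, so $\ell(E_\alpha^2R)\ge0$. Thus $\ell(\Ric(R)\odot g)\ge0$, and by \eqref{QI}
$$\ell(Q(R+\kappa I))=\ell(Q(R))+\kappa\,\ell(\Ric(R)\odot g)+(n-1)\kappa^2\ell(I)\ge0. $$
This is the required invariance. \hfill$\square$
\vspace{2mm}

The next lemma serves only to reduce conditions (b) and (c) to (a). The idea of flowing toward the Weyl tensor of a symmetric space is due to Richard and Seshadri \cite{rs1,rs2}. We use their theorem \cite{rs1} that an invariant cone containing all Weyl tensors is either $\{s\ge0\}$ or the whole space.

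\begin{lem}\label{nic}
Let $C$ be an invariant cone on which $\Ric\ge0$. If (b) or (c) holds, then $C\subset C_{IC}$.
\end{lem}

\noindent{\bf Proof:} Suppose that $R\in C$ is negative on $\zeta=(e_1+ie_2)\wedge(e_3+ie_4)$. The group $G=U(2)\times O(n-4)$ preserves the line $\C\zeta$, so after averaging we may assume that $R$ is fixed by $G$.

Let $J$, $J'$ and $N$ be the orthogonal projections onto $\wedge^2\R^4$, $\wedge^2\R^{n-4}$ and $\R^4\wedge\R^{n-4}$. Let $J+V$ be the curvature operator of $\C P^2\times\R^{n-4}$, where $\C P^2$ has Einstein constant $3$. Thus $V$ is a Weyl tensor. The operators fixed by $G$ are those of the form
$$aJ+wV+bN+dJ',$$
where absent summands are omitted if $n\le5$. Since $J+V$ vanishes on $\zeta$, such an operator is negative on $\zeta$ exactly when $w>a$.

By \eqref{QI}, in dimensions $n$ and $4$, we have $Q(V,I)=Q(V,J)=0$. By \eqref{Q} we have $Q(V,J')=0$, and so $Q(V,N)=0$ as well. Also $Q(V)=3V$, because $Q(J+V)=3(J+V)$. The ODE therefore reads
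\begin{gather*}
w'=3w^2,\qquad a'=3a^2+(n-4)b^2,\\
b'=3ab+b^2+(n-5)bd,\qquad d'=(n-5)d^2+4b^2.
\end{gather*}
We claim that $C$ contains a solution for which $w\to\infty$ while $a,b,d$ stay bounded. If $n=4$, the solution starting at $R$ has this property, since $w>a\ge0$.

Suppose $n\ge5$ and (b) holds. Averaging the curvature operator of $S^2\times\R^{n-2}$ over $U(2)$, with $S^2$ tangent to a complex line, gives $J+V\in C$. Start the ODE at $J+V+\eps R$ with $\eps>0$ small. Then $w$ blows up at $T_0=1/(3w(0))$, and $1/a(0)-3T_0\ge2\delta\eps$ for some $\delta>0$ independent of $\eps$. Put $\beta=b/a$, $\gamma=d/a$ and $\sigma=\int_0^ta$. While $\beta$ and $\gamma$ are bounded,
$$\frac{d\beta}{d\sigma}=O(\beta^2+\gamma^2),\qquad \frac{d\gamma}{d\sigma}=-3\gamma+O(\beta^2+\gamma^2).$$
Hence $\beta,\gamma=O(\eps)$ as long as $\sigma\le\eps^{-1/2}$. On this range $(1/a)'=-3+O(\eps^2)$, so
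$$1/a(t)\ge3(T_0-t)+\delta\eps\qquad\text{for } t<T_0.$$
This gives $\sigma=O(\log(1/\eps))$. For small $\eps$ the bound $\sigma\le\eps^{-1/2}$ therefore persists on $[0,T_0)$, and the claim follows.

Dividing by $w$ and passing to the limit gives $V\in C$. The convex cone generated by the $O(n)$-orbit of $V$ is a subspace, because the orbit has barycenter $0$. By irreducibility it is the space of all Weyl tensors. By \cite{rs1}, $C$ contains $\{s\ge0\}$. This contradicts $\Ric\ge0$ on $C$. \hfill$\square$

\section{Curvature operators near the cylinder}

In this section we construct the function to which the maximum principle will be applied. Near a cylinder with axis $e_1$, positive Ricci curvature tends to increase $R_{1212}+R_{1313}$. The components $R_{1ijk}$ can cancel this effect, so we subtract a term which controls them.

Let $e=(e_1,\dots,e_n)$ be an orthonormal basis. For $i,j,k\ge2$ put
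$$h_{ij}=R_{1i1j},\qquad c_{ijk}=R_{1ijk},\qquad\omega_{ijk}=W_{1ijk},\qquad a_j=\Ric_{1j}.$$
The decomposition of the curvature tensor gives
\begin{equation}\label{c}
c_{ijk}=\omega_{ijk}+\frac{a_j\delta_{ik}-a_k\delta_{ij}}{n-2}.
\end{equation}
For a constant $\Lambda>0$ and for $s(R)>0$, define
$$F_e(R)=R_{1212}+R_{1313}-\Lambda\frac{|\omega|^2}{s},\qquad\Phi(R)=\min_eF_e(R).$$
Each $F_e$ is smooth and homogeneous of degree one. It is {\it concave}, because $\omega$ and $s$ are linear in $R$. We call $R$ {\it $\eps$-cylindrical with axis $v$} if $|R-kZ_v|\le\eps k$ for some $k>0$.

\begin{lem}\label{key}
There are $\Lambda\ge8n^2$ and $\eps>0$, depending only on $n$, with the following property. Suppose that $\Phi(R)=F_e(R)$, that $R$ is $\eps$-cylindrical with axis $e_1$, and that $\Ric_{11}\ge0$. Then
$$(DF_e)_R\bigl(Q(R)\bigr)\ge\frac{s}{4n^2}\bigl(\Ric_{11}+|\Phi(R)|\bigr).$$
\end{lem}

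\noindent{\bf Proof:} By scaling we may assume that $|R-Z|\le\eps$, where $Z=Z_{e_1}$. For small $\eps$ we have $n\le s\le n^2$. Since $Z$ is conformally flat, $|W|=O(\eps)$. We shall arrange that $\Lambda\eps\le1$, and all implied constants depend only on $n$. Put
$$\rho=\Ric_{11}=\operatorname{tr}h,\qquad\tau=h_{22}+h_{33}.$$

{\it Step 1: consequences of minimality.} Rotate $e$ in the plane of $e_1$ and $e_j$. The derivative of $\tau$ is $2(c_{2j2}+c_{3j3})$. By \eqref{c} this equals $2m_ja_j/(n-2)+O(|\omega|)$, where $m_2=m_3=1$ and $m_j=2$ for $j\ge4$. The derivative of $\Lambda|\omega|^2/s$ is $O(\Lambda|\omega||W|)=O(|\omega|)$. At a minimum the two derivatives agree. Hence $|a|=O(|\omega|)$, and so
\begin{equation}\label{cw}
|c|=O(|\omega|).
\end{equation}

Rotations fixing $e_1$ do not change $|\omega|$. Thus $\tau$ is the sum of the two smallest of the $n-1\ge3$ eigenvalues of $h$. It follows that $\tau\le2\rho/3$. All eigenvalues but the smallest are at least $\tau/2$, and the sum of all eigenvalues is $\rho\ge0$. These facts give
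\begin{equation}\label{h}
|h|=O(\rho+|\tau|),\qquad2\rho-\tau\ge\rho+\tfrac12|\tau|.
\end{equation}

{\it Step 2: the evolution of $\tau$.} For $i\ge2$ the first sum in \eqref{Q} for $Q(R)_{1i1i}$ is nonnegative. So
$$Q(R)_{1i1i}\ge\sum_{p,q\ge2}h_{pq}R_{ipiq}-\sum_{p,q\ge2}c_{piq}c_{qip}.$$
Here $R_{ipiq}=\delta_{pq}-\delta_{ip}\delta_{iq}+O(\eps)$, so the first sum equals $\rho-h_{ii}+O(\eps|h|)$. Adding the cases $i=2,3$ and using \eqref{cw} and \eqref{h}, we get
\begin{equation}\label{tau}
Q(R)_{1212}+Q(R)_{1313}\ge\rho+\tfrac12|\tau|-O(\eps)(\rho+|\tau|)-O(|\omega|^2).
\end{equation}

{\it Step 3: the evolution of $\omega$.} Write $R=R^++R^-$ for the even and odd parts of $R$ under the reflection $e_1\mapsto-e_1$. The odd part consists of the components $c_{ijk}$. Since $Q$ is equivariant and $\omega$ depends only on the odd part,
$$\omega(Q(R))=2\,\omega(Q(R^+,R^-))=2\,\omega(Q(Z,R^-))+O(\eps|c|).$$
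Write $Z=I-N$. Up to the curvature symmetries, the only nonzero components of $N$ are $N_{1i1i}=1$. The tensor $Q(N,R^-)$ is odd, and \eqref{Q} and the Bianchi identity give
$$2Q(N,R^-)_{1ijk}=c_{ijk}+c_{kij}+c_{jki}=0.$$
Hence $2Q(Z,R^-)=\Ric(R^-)\odot g$ by \eqref{QI}. This tensor has no Weyl part, so
\begin{equation}\label{om}
|\omega(Q(R))|=O(\eps|\omega|).
\end{equation}

{\it Step 4: conclusion.} By \eqref{QI},
$$(DF_e)_R(Q(R))=Q(R)_{1212}+Q(R)_{1313}-\frac{2\Lambda}{s}\langle\omega,\omega(Q(R))\rangle+\Lambda|\omega|^2\frac{|\Ric|^2}{s^2}.$$
The last term is at least $\Lambda|\omega|^2/n$. First choose $\Lambda\ge8n^2$ so large that the term $O(|\omega|^2)$ in \eqref{tau} is at most $\Lambda|\omega|^2/(4n)$. Then choose $\eps\le1/\Lambda$ small. By \eqref{tau} and \eqref{om},
$$(DF_e)_R(Q(R))\ge\tfrac14(\rho+|\tau|)+\frac{\Lambda|\omega|^2}{2n}\ge\tfrac14\Bigl(\rho+|\tau|+\Lambda\frac{|\omega|^2}{s}\Bigr)\ge\tfrac14(\rho+|\Phi(R)|).$$
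As $s\le n^2$, the lemma follows. \hfill$\square$
\vspace{2mm}

We fix this $\Lambda$ from now on. Recall that $R$ is {\it $2$-positive} if the sum of its two smallest eigenvalues is positive.

\begin{lem}\label{two}
If $\eps=\eps(n)$ is small enough, then every $\eps$-cylindrical $R$ with $\Phi(R)>0$ is $2$-positive.
\end{lem}

\noindent{\bf Proof:} Scale so that $|R-Z_v|\le\eps$. Let $e_1$ be a unit eigenvector for the smallest eigenvalue of $\Ric$. Since $0$ is a simple eigenvalue of $\Ric(Z_v)$, we have $|R-Z_{e_1}|=O(\eps)$. Complete the basis so that $h_{22}$ and $h_{33}$ are the two smallest eigenvalues of $h$. Now $a=0$, so $c=\omega$.

For $\xi\in e_1^\perp$ and $\eta\in\wedge^2e_1^\perp$ we obtain
\begin{align*}
\langle R(e_1\wedge\xi+\eta),e_1\wedge\xi+\eta\rangle&\ge h(\xi,\xi)-2|\omega||\xi||\eta|+\tfrac12|\eta|^2\\
&\ge h(\xi,\xi)-4|\omega|^2|\xi|^2+\tfrac14|\eta|^2 .
\end{align*}
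The eigenvalues of $h$ are less than $1/4$. So the sum of the two smallest eigenvalues of $R$ is at least $h_{22}+h_{33}-8|\omega|^2$. Since $\Lambda\ge8n^2\ge8s$, this is at least $F_e(R)\ge\Phi(R)>0$. \hfill$\square$

\section{Convergence of the flow}

We now prove Theorems \ref{mai2} and \ref{mai1}. The following result is known.

\begin{thm}\label{models}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow with positive isotropic curvature on a compact simply connected manifold $M$ of dimension $n\ge4$. Suppose that $s_j=s(x_j,t_j)\to\infty$. Then a subsequence of the pointed flows $(M,s_jg(t_j+t/s_j),x_j)$, $t\le0$, converges smoothly to a complete ancient solution. Up to scaling, its universal cover is a shrinking round sphere, a shrinking round cylinder $S^{n-1}\times\R$, the Bryant soliton, or Perelman's ancient solution on $S^n$.
\end{thm}

Convergence to an ancient $\kappa$-solution is the canonical neighbourhood theorem, combined with the compactness of $\kappa$-solutions. It is due to Chen and Zhu \cite{cz} for $n=4$, using Hamilton's estimates \cite{ham2}, and to Brendle \cite[Sections 6 and 7]{bre3} for $n\ge12$. The restriction $n\ge12$ comes only from the pinching estimate. That estimate was extended to $n\ge9$ by Chen \cite{che}, to $n=8$ by Cho \cite{cho}, and to all $n\ge5$ by Brendle and Tsiamis \cite{bt}. The assumption on incompressible space forms made in these papers holds because $M$ is simply connected. The $\kappa$-solutions were classified by Brendle and Naff \cite{bn} in the noncompact case, and by Brendle, Daskalopoulos, Naff and \v Se\v sum \cite{bdns} in the compact case.

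We need three properties of the four models. They are locally conformally flat. All but the cylinder have positive curvature operator. None has Euclidean volume growth.

We also note that an element of $C_{IC}$ with $\Ric=0$ is zero. Indeed, its isotropic curvatures are nonnegative with average zero, so they all vanish, and then $W=0$. By compactness, $|R|\le\mathrm{const}\cdot s$ on $C_{IC}\cap\{\Ric\ge0\}$.

\begin{lem}\label{scal}
Let $g(t)$ be a maximal solution as in Theorem \ref{models}, with $\Ric\ge0$ on $[t_0,T)$. Then there is $\eta>0$ such that, for all $t$ close to $T$,
$$\min_Ms(\cdot,t)\ge\frac1{\eta(T-t)}.$$
\end{lem}

\noindent{\bf Proof:} Arguing by contradiction with Theorem \ref{models}, we find $A,\eta,v>0$ such that
\begin{equation}\label{can}
|\partial_ts|\le\eta s^2,\qquad\Vol B(x,s^{-1/2})\ge v\,s^{-n/2}
\end{equation}
at every $(x,t)$ with $s\ge A$. The flow is maximal and $|R|\le\mathrm{const}\cdot s$, so $\max_Ms\to\infty$ as $t\to T$.

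We claim that $\min_Ms\to\infty$ too. Otherwise there are $A'\ge A$ and $t_j\to T$ such that $s(\cdot,t_j)$ takes the value $A'$. By \eqref{can}, $\Vol(M,g(t_j))\ge v_0$ for some $v_0>0$. Since $\Ric\ge0$, the diameters are bounded by some $D$. The Bishop--Gromov inequality gives
$$\Vol B(x,r)\ge v_0(r/D)^n\qquad\text{for all } x\in M,\ r\le D$$
at time $t_j$. Blow up at maximum points of $s(\cdot,t_j)$. The limit has Euclidean volume growth, which is impossible. This proves the claim.

Hence, for $t$ close to $T$ and every $x$, we have $|\partial_t(1/s)|\le\eta$, and $1/s(x,t)\to0$ as $t\to T$. Integrating from $t$ to $T$ proves the lemma. \hfill$\square$
\vspace{3mm}

{\bf Proof} (of Theorem \ref{mai2}): The scalar curvature is positive, so $T<\infty$. If the normalized flow converges to constant positive curvature, then the smallest Ricci curvature of $g(t)$ tends to infinity.

Conversely, suppose that $\Ric\ge c>0$ on $[t_0,T)$. We show that $g(t)$ has $2$-positive curvature operator for $t$ close to $T$. The theorem then follows from the convergence theorem of B\"ohm and Wilking \cite{bw}. By Myers' theorem the universal cover is compact, so we may assume that $M$ is simply connected. Then Theorem \ref{models} and Lemma \ref{scal} apply. Put
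$$f(t)=\min_{x\in M}\Phi(R(x,t))=\min_{x,e}F_e(R(x,t)).$$

Let $\eps$ be as in Lemma \ref{key}. We claim that there is $t_1\in(t_0,T)$ with the following property: if $t>t_1$, $f(t)\le1$ and $(x,e)$ attains the minimum, then $R(x,t)$ is $\eps$-cylindrical with axis $e_1$.

If not, take counterexamples at points $(x_j,t_j)$ with $t_j\to T$. By Lemma \ref{scal}, $s(x_j,t_j)\to\infty$. In the minimizing bases, a subsequence of the tensors $R/s$ converges to the curvature operator $\bar R$ of one of the models at some point. Moreover $F_e(\bar R)\le0$. As $W(\bar R)=0$, this says that
$$\bar R_{1212}+\bar R_{1313}\le0.$$
So $\bar R$ is not positive, and therefore $\bar R=kZ_v$ for some $k>0$ and some $v$. A plane has zero curvature for $Z_v$ only if it contains $v$. Thus $v$ lies in both $\operatorname{span}(e_1,e_2)$ and $\operatorname{span}(e_1,e_3)$, which gives $v=\pm e_1$. This is a contradiction, and the claim is proved.

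The function $f$ is locally Lipschitz. Let $t>t_1$ be a time at which $f$ is differentiable and $f(t)\le1$, and let $(x,e)$ attain the minimum. With Uhlenbeck's trick,
$$f'(t)=DF_e\bigl(\Delta R+2Q(R)\bigr).$$
Transport $e$ in parallel along a geodesic through $x$ with velocity $X$. Minimality and the concavity of $F_e$ give
$$0\le DF_e(\nabla^2_{X,X}R)+D^2F_e(\nabla_XR,\nabla_XR)\le DF_e(\nabla^2_{X,X}R).$$
Hence $DF_e(\Delta R)\ge0$. After increasing $t_1$ if necessary, Lemmas \ref{key} and \ref{scal} give
$$f'(t)\ge\frac{s(x,t)\,c}{2n^2}\ge\frac{c}{2n^2\eta\,(T-t)}.$$
The right side is not integrable near $T$. So $f$ reaches the value $1$ before time $T$, and it cannot fall below $1$ afterwards. In particular $\Phi(R)>0$ on $M$ for all $t$ close to $T$.

Finally, suppose that $R(x_j,t_j)$ fails to be $2$-positive for a sequence with $t_j\to T$. A subsequence of $R/s$ converges to the curvature operator of a model. The limit is not positive, so the model is a cylinder. For large $j$ this contradicts Lemma \ref{two}. \hfill$\square$
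\vspace{3mm}

For nonnegative $C$-curvature we need a strong maximum principle. For isotropic curvature it is due to Brendle and Schoen \cite{bs2}, and for the cones $C(S)$ to Wilking \cite{wil}. We include a proof for arbitrary invariant cones, using a barrier of Hopf type.

\begin{lem}\label{smp}
Let $C$ be an invariant cone and $g(t)$, $t\in[0,T)$, a Ricci flow with nonnegative $C$-curvature. For $t_0\in(0,T)$, the set of pairs $(x,\ell)$ with $\ell\in C^*$ and $\ell(R(x,t_0))=0$ is invariant under the parallel transport of $g(t_0)$.
\end{lem}

\noindent{\bf Proof:} We use Uhlenbeck's trick and write $\Box=\partial_t-\Delta$. Functionals $\ell\in C^*$ are normalized by $\ell(I)=1$; these form a compact set. The set of pairs is closed, so it suffices to consider transport along short geodesics.

Let $r$ be the $g(t_0)$-distance from a point $x_1$. Let $x_0$ satisfy $0<r_0:=r(x_0)<r_+$, where $r_+$ is less than the injectivity radius at $x_1$. Fix $\lambda,\theta>0$. Extend $V=\lambda I-R(x_1,t_0)$ by $g(t_0)$-parallel transport along radial geodesics, independently of $t$.

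Choose first $r_-\in(0,r_0)$ and then $\delta>0$ small, and put
$$\Omega=\{r_-\le r\le r_+\}\times[t_0-\delta,t_0].$$
We can arrange that $R+V\in\inte C$ where $r=r_-$, and that on $\Omega$
$$|\grad r|^2\ge\tfrac12,\qquad|\ell(\nabla_{\grad r}V)|\le\tfrac\theta4\quad\text{for all normalized }\ell.$$
The last condition can be met because $\nabla_{\grad r}V=0$ at time $t_0$. Put
$$\psi=\theta r+L\bigl((r-r_0)_+^3+t_0-t\bigr),$$
with $L$ so large that $V+\psi I\in\inte C$ where $r=r_+$ or $t=t_0-\delta$. For $A>0$ set
$$\varphi=e^{-A(r-r_-)},\qquad H=\varphi\,(V+\psi I).$$
Then $R+H\in\inte C$ on the parabolic boundary of $\Omega$. For large $A$ we have $\Box\varphi\le0$ on $\Omega$.

Suppose that $R+H$ meets $\partial C$ in $\Omega$. At a first such point choose a normalized $\ell$ with $\ell(R+H)=0$. There we have
$$\ell(\Box(R+H))\le0,\qquad\ell(H)\le0,\qquad\ell(Q(R+H))\ge0.$$
Let $K$ denote constants independent of $A$. Since $|H|\le K\varphi$, the last inequality gives $\ell(\Box R)=2\ell(Q(R))\ge-K\varphi$. Also
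\begin{align*}
\ell(\Box H)&=\frac{\Box\varphi}{\varphi}\,\ell(H)+\varphi\,\ell(\Box(V+\psi I))+2A\varphi\bigl(\langle\grad r,\grad\psi\rangle+\ell(\nabla_{\grad r}V)\bigr)\\
&\ge-K\varphi+\tfrac12A\theta\varphi .
\end{align*}
For large $A$ we get $\ell(\Box(R+H))>0$, a contradiction.

Hence $R+H\in C$ at $(x_0,t_0)$. If $\ell$ is normalized and annihilates $R(x_0,t_0)$, then $\ell(V(x_0))+\theta r_0\ge0$. Let $\theta,\lambda\to0$. We find that $\ell$ is nonpositive on the parallel transport of $R(x_1,t_0)$. This tensor lies in $C$, so $\ell$ annihilates it. \hfill$\square$
\vspace{3mm}

{\bf Proof} (of Theorem \ref{mai1}): By Hoelzel's theorem \cite{hoe}, an open convex $O(n)$-invariant cone containing $Z$ defines a condition which is stable under surgeries of codimension $n$. Applied to $\inte C$, this gives (i).

For (ii), Lemmas \ref{ricci} and \ref{nic} show that $C\subset C_{IC}\cap\{\Ric\ge0\}$. Let $(M,g)$ be compact with positive $C$-curvature. Then $g$ has positive isotropic curvature, and $R\in C+\kappa I$ on $M$ for some $\kappa>0$. By Lemma \ref{shift} and Hamilton's maximum principle \cite{ham}, $R\in C+\kappa I$ for all $t\in[0,T)$. Hence $\Ric\ge(n-1)\kappa$ along the flow, and Theorem \ref{mai2} applies.

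Now let $g$ have nonnegative $C$-curvature and restricted holonomy group $SO(n)$. Then $g$ is not flat, and so it is not Ricci-flat. The evolution equation for $s$ gives $s>0$ for $t>0$. By Kotschwar's theorem \cite{kot}, the restricted holonomy group of $g(t)$ is still $SO(n)$.

Suppose that $\ell(R(x,t))=0$ for some $t>0$ and some nonzero $\ell\in C^*$. By Lemma \ref{smp}, $\ell$ vanishes on the $SO(n)$-orbit of $R(x,t)$. Averaging gives $s(x,t)\,\ell(I)=0$, which is false. So $g(t)$ has positive $C$-curvature for $t>0$, and the previous case applies. \hfill$\square$
\vspace{3mm}

{\bf Proof} (of Corollaries \ref{rig} and \ref{top}): In Corollary \ref{rig}, the metric has nonnegative isotropic and Ricci curvature, and it is not Ricci-flat. Its universal cover is compact by the Cheeger--Gromoll theorem. By Berger's classification, $g$ is locally symmetric, or has restricted holonomy $SO(n)$, or is locally K\"ahler or quaternion-K\"ahler. If the holonomy is $SO(n)$, Theorem \ref{mai1} gives (1). A quaternion-K\"ahler metric is Einstein, and a compact Einstein manifold with nonnegative isotropic curvature is locally symmetric \cite{bre2}. A compact simply connected irreducible K\"ahler manifold with nonnegative isotropic curvature is symmetric or biholomorphic to $\C P^{n/2}$ \cite{ses}.

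Part (1) of Corollary \ref{top} follows from Theorem \ref{mai1}(ii), since $I\in\inte C$. In part (2), the quotients of $S^n$ and $S^{n-1}\times\R$ have positive $C$-curvature, and so do their connected sums by Theorem \ref{mai1}(i). Conversely, positive $C$-curvature implies positive isotropic curvature, and \cite[Theorem 1.1]{bt} gives the stated decomposition. \hfill$\square$
\vspace{3mm}

{\bf Remark:} For large $n$, a cone as in Theorem \ref{mai1}(ii) need not lie in the PIC1 cone. Also, condition (a) does not follow from $Z\notin\inte C$. Both facts can be seen from cones of the type used by Huisken \cite{hui}.

Write $R=\lambda I+A\odot g+W$ with $A$ traceless, and use tensor norms. Under the ODE,
$$\lambda'\ge(n-1)\lambda^2,\qquad|W|'\le3|W|^2+O(|A|^2),\qquad|A|'\le\bigl((n-2)\lambda+|W|\bigr)|A|+O(|A|^2).$$
Consider the cone
$$D=\bigl\{R:\ |W|+K|A|\le\tfrac{n-1}3\lambda\bigr\}.$$
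On $\partial D$ we have $3|W|^2+K|A||W|\le(n-1)\lambda|W|$ and $|A|=O(\lambda/K)$. For large $K$ it follows that $(|W|+K|A|)'\le(n-1)\lambda(|W|+K|A|)$ on $\partial D$. So $D$ is an invariant cone, and for large $K$ we have $\Ric>0$ on $D\setminus\{0\}$.

Let $P$ be the orthogonal projection onto the span of $e_1\wedge e_2$ and $e_1\wedge e_3$, and let $U$ be its Weyl part. Then $|U|\le\sqrt8$, and $U-P=O(1/n)$ in operator norm. The maximum of $\langle P(\zeta),\zeta\rangle/|\zeta|^2$ over the two-vectors $\zeta$ in the definition of $C_{IC}$ is $1/2$. Therefore, for large $n$, the operator $I-\frac32U$ lies in $D\cap C_{IC}$ and has $R_{1212}+R_{1313}<0$. So the invariant cone $D\cap C_{IC}$ is not contained in the PIC1 cone. On the other hand, $I-3U$ lies in $D$ but not in $C_{IC}$. Whether Theorem \ref{mai1}(ii) holds for every invariant cone in dimensions $n\ge5$ is left open.

\begin{thebibliography}{99}

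\bibitem{bw} C. B\"ohm and B. Wilking, {\it Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem{bre1} S. Brendle, {\it A general convergence result for the Ricci flow in higher dimensions}, Duke Math. J. 145 (2008).

\bibitem{bre2} S. Brendle, {\it Einstein manifolds with nonnegative isotropic curvature are locally symmetric}, Duke Math. J. 151 (2010).

\bibitem{book} S. Brendle, {\it Ricci flow and the sphere theorem}, Grad. Stud. Math. 111, Amer. Math. Soc., 2010.

\bibitem{bre3} S. Brendle, {\it Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. 190 (2019).

\bibitem{bdns} S. Brendle, P. Daskalopoulos, K. Naff and N. \v Se\v sum, {\it Uniqueness of compact ancient solutions to the higher dimensional Ricci flow}, J. Reine Angew. Math. 795 (2023).

\bibitem{bn} S. Brendle and K. Naff, {\it Rotational symmetry of ancient solutions to the Ricci flow in higher dimensions}, Geom. Topol. 27 (2023).

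\bibitem{bs2} S. Brendle and R. Schoen, {\it Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008).

\bibitem{bs} S. Brendle and R. Schoen, {\it Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22 (2009).

\bibitem{bt} S. Brendle and R. Tsiamis, {\it Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.

\bibitem{ctz} B.-L. Chen, S.-H. Tang and X.-P. Zhu, {\it Complete classification of compact four-manifolds with positive isotropic curvature}, J. Differential Geom. 91 (2012).

\bibitem{cz} B.-L. Chen and X.-P. Zhu, {\it Ricci flow with surgery on four-manifolds with positive isotropic curvature}, J. Differential Geom. 74 (2006).

\bibitem{che} Z. Chen, {\it Manifolds with positive isotropic curvature of dimension at least nine}, preprint, 2024.

\bibitem{cho} J. H. Cho, {\it Pinching cones for positive isotropic curvature in dimensions seven and eight}, arXiv:2608.26598.

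\bibitem{gms} H. A. Gururaja, S. Maity and H. Seshadri, {\it On Wilking's criterion for the Ricci flow}, arXiv:1101.5884.

\bibitem{ham} R. Hamilton, {\it Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem{ham2} R. Hamilton, {\it Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{hoe} S. Hoelzel, {\it Surgery stable curvature conditions}, Math. Ann. 365 (2016).

\bibitem{hua} H. Huang, {\it Classification of compact manifolds with positive isotropic curvature}, arXiv:2305.18154.

\bibitem{hui} G. Huisken, {\it Ricci deformation of the metric on a Riemannian manifold}, J. Differential Geom. 21 (1985).

\bibitem{kot} B. Kotschwar, {\it Ricci flow and the holonomy group}, J. Reine Angew. Math. 690 (2014).

\bibitem{ric} T. Richard, {\it Lower bounds on Ricci flow invariant curvatures and geometric applications}, arXiv:1111.0859.

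\bibitem{rs1} T. Richard and H. Seshadri, {\it Noncoercive Ricci flow invariant curvature cones}, arXiv:1308.1190.

\bibitem{rs2} T. Richard and H. Seshadri, {\it Positive isotropic curvature and self-duality in dimension 4}, arXiv:1311.5256.

\bibitem{ses} H. Seshadri, {\it Manifolds with nonnegative isotropic curvature}, Comm. Anal. Geom. 17 (2009).

\bibitem{wil} B. Wilking, {\it A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679 (2013).

\end{thebibliography}

\end{document}
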